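\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Alg}{\mathbb{A}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{An elementary proof of the coarse Novikov conjecture\\ for extensions of coarsely embeddable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider extensions $(1\to N_n\to G_n\to Q_n\to 1)_{n\in\mathbb N}$ of countable groups, where $(G_n)$ has uniform bounded geometry and both $(N_n)$ and $(Q_n)$ embed coarsely into Hilbert space. Q.~Wang and Y.~Zhang proved the coarse Novikov conjecture for $(G_n)$. We give a short proof, which also yields surjectivity of the assembly map. It uses only the basic properties of $K$-theory and an explicit matrix on the faces of a finite cube. Neither infinite-dimensional Bott periodicity nor Yu's theorem on coarsely embeddable spaces is assumed.
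\end{abstract}

\section{Introduction}

M.~Gromov \cite{Gr} proposed coarse embeddings into Hilbert space as a route to the Novikov conjecture, and G.~Yu \cite{Yu00} established the coarse Baum--Connes conjecture for all spaces of bounded geometry that have such an embedding. In this paper metric spaces are countable, apart from Hilbert spaces and Rips complexes, and metrics may take the value $\infty$. The \emph{components} of a space are the classes of the relation $d<\infty$, and $\bigsqcup$ denotes a disjoint union whose pieces are infinitely far apart. A space $Y$ has \emph{bounded geometry} if $\sup_y\#B(y,r)<\infty$ for each $r$. It is \emph{coarsely embeddable} if there are a map $\varphi$ from $Y$ to a Hilbert space and non-decreasing functions $\rho_1,\rho_2:[0,\infty)\to[0,\infty)$ tending to infinity with
\[
\rho_1(d(y,y'))\le\|\varphi(y)-\varphi(y')\|\le\rho_2(d(y,y'))\qquad\text{whenever }d(y,y')<\infty .
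\]
A sequence of spaces has \emph{uniform bounded geometry}, or is \emph{coarsely embeddable}, when its disjoint union has the corresponding property.

Given extensions $(1\to N_n\to G_n\to Q_n\to1)_{n\in\mathbb N}$ of countable groups, we equip each $G_n$ with the left invariant metric of a proper length function, $N_n$ with the subspace metric, and $Q_n$ with the quotient metric. Our aim is a simple proof of the following theorem, whose injectivity statement is the main result of Q.~Wang and Y.~Zhang \cite{WZ}.

\begin{theorem}\label{main}
Suppose that $(G_n)_{n\in\mathbb N}$ has uniform bounded geometry and that $(N_n)_{n\in\mathbb N}$ and $(Q_n)_{n\in\mathbb N}$ are coarsely embeddable. Then the coarse assembly map for the sequence $(G_n)_{n\in\mathbb N}$ is an isomorphism. In particular, the sequence satisfies the coarse Novikov conjecture.
\end{theorem}

The coarse Novikov conjecture predicts that the coarse assembly map is injective. It gives a topological criterion for the non-vanishing of higher indices on open manifolds, and hence obstructions to uniformly positive scalar curvature \cite{Roe,WY}. A counterexample among general spaces of bounded geometry has recently been announced \cite{OAI}.

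Theorem \ref{main} is not a special case of Yu's theorem, since G.~Arzhantseva and R.~Tessera \cite{AT} found extensions of coarsely embeddable groups that are not coarsely embeddable. J.~Deng \cite{De} proved the strong Novikov conjecture for a single such extension. J.~Deng, Q.~Wang and G.~Yu \cite{DWY} obtained the isomorphism when the kernels have property A. The proof in \cite{WZ} twists the Roe algebra by the algebra of Higson, Kasparov and Trout \cite{HKT}, applies infinite-dimensional Bott periodicity to the quotients, and then invokes the proof of Yu's theorem for the kernels.

The closest later work is that of J.~Deng and L.~Guo \cite{DG}. They extend Yu's theorem to twisted coefficients and prove a permanence theorem for coarse fibrations, from which they deduce the isomorphism for extensions of coarsely embeddable groups. So it is the proof, rather than the surjectivity statement, that we offer as new. For Yu's theorem itself, the simplest proof we know of is that of R.~Willett and G.~Yu \cite[Chapter 12]{WY}, extended to $\ell^q$ in \cite{WXYZ}. It rests on dimension-free estimates for Bott--Dirac operators on Euclidean spaces.

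We shall deduce Theorem \ref{main} from a statement about metric spaces, which contains Yu's theorem as the case $\pi=\mathrm{id}$. A map is \emph{contractive} if it does not increase distances.

\begin{theorem}\label{fibred}
Let $\pi:X\to Y$ be a contractive map between spaces of bounded geometry. If $Y$ is coarsely embeddable, and so is $\bigsqcup_{y\in Y}\pi^{-1}(B(y,R))$ for every $R>0$, then the coarse assembly map for $X$ is an isomorphism.
\end{theorem}

The proof shows that an obstruction algebra has zero $K$-theory. We cut $Y$ into finite pieces, place each piece in a finite cube, and tensor with the $\ell^2$-space of the faces of that cube. Since the cube has Euler characteristic one, the even faces minus the odd faces give back the original $K$-class. Away from a tube around $Y$, an explicit matrix cancels the even faces against the odd ones. The class therefore comes from the tube, which a Mayer--Vietoris argument breaks into pieces lying over bounded subsets of $Y$. We use this reduction twice, once for the base and once for the fibres.

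Several ingredients are borrowed. The matrix is the operator of P.~Julg and A.~Valette \cite{JV}, in the cubical form due to J.~Brodzki, E.~Guentner and N.~Higson \cite{BGH}; see \cite{BGHN} for its use in the Baum--Connes conjecture. The passage to finite pieces follows \cite[Section 12.5]{WY}, and the decomposition of the tube follows \cite{Yu00,WZ}. The swindle in Lemma \ref{swindle} is adapted from \cite{Yu97,Yu98}. Treating base and fibre in turn, with suitable coefficients, is also the strategy of \cite{DG,Zh}, and tensoring with the cells of a contractible complex recalls the transfer in \cite{BLR}. What seems to be new is that the cubical operator can replace the Bott and Dirac elements altogether.

Section 2 fixes the form of the conjecture. Section 3 defines obstruction algebras and gives two criteria for their $K$-theory to vanish. Section 4 contains the reduction just described, and Section 5 completes the proofs of both theorems.

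\section{The coarse assembly map for a sequence of metric spaces}

This section recalls the definitions and lists the facts from $K$-theory that we use. We fix a space $X$ of bounded geometry and a separable infinite-dimensional Hilbert space $H$.

Let $Z$ be the countable set of finitely supported probability measures on $X$ with rational weights. We regard $X$ as the set of point masses in $Z$, and choose a point $\nu(z)\in\supp z$ for each $z\in Z$. The measures whose support has diameter at most $d$ form a dense subset $Z_d$ of the Rips complex $P_d(X)$. The spherical metric on $P_d(X)$ is equivalent to the metric of $X$ at large scales, through $\nu$, and to $\|z-z'\|_1$ at small scales. The usual definitions \cite{Yu97,WY} thus take the following form.

\begin{definition}
The \emph{Roe algebra} $C^*(P_d(X))$ is the closure of the algebra of bounded operators $T$ on $\ell^2(Z_d)\otimes H$ such that
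\begin{itemize}
\item[(1)] for some $r$, the entry $T(z,z')$ vanishes unless $d(\nu(z),\nu(z'))\le r$;
\item[(2)] $\chi_{\nu^{-1}(x)}T\chi_{\nu^{-1}(x')}$ is compact for all $x,x'\in X$.
\end{itemize}
The \emph{localization algebra} $C_L^*(P_d(X))$ is the closure, in the supremum norm, of the algebra of bounded uniformly continuous functions $T(t)$, $t\ge0$, that satisfy (1) and (2) with a common $r$ and have $T(t)(z,z')=0$ for $\|z-z'\|_1>\varepsilon(t)$, for some function $\varepsilon(t)\to0$.
\end{definition}

Evaluation at $t=0$ induces the \emph{coarse assembly map}
\[
e_*:\lim_{d\to\infty}K_*\big(C_L^*(P_d(X))\big)\longrightarrow\lim_{d\to\infty}K_*\big(C^*(P_d(X))\big).
\]
For $X=\bigsqcup_nX_n$, the operators above are bounded sequences of operators whose propagation is controlled uniformly in $n$. The two algebras are then the uniform Roe and localization algebras of the sequence $(X_n)$, and the \emph{coarse Novikov conjecture for the sequence} is the injectivity of $e_*$. (In \cite{WZ} the algebras are presented by locally finite matrices. As in Section 2 of that paper, we do not distinguish between these two customary models.)

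The evaluation homomorphism is onto, as the paths $\max\{0,1-t\}\,T$ show. Its kernels increase with $d$, and we write $B$ for the closure of their union. By the six-term sequence and the continuity of $K$-theory,
\begin{equation}\label{obstruction}
K_*(B)=0\quad\Longrightarrow\quad e_*\text{ is an isomorphism.}
\end{equation}

Besides exactness, continuity, homotopy invariance and additivity on orthogonal homomorphisms, we need two standard facts \cite[Propositions 2.7.5 and 2.7.15]{WY}.
\begin{itemize}
\item[(K1)] If $\alpha:A\to A'$ is a $*$-homomorphism and $u$ is a partial isometry in the multiplier algebra of $A'$ with $u^*u\,\alpha(\cdot)=\alpha(\cdot)$, then $\alpha$ and $u\alpha(\cdot)u^*$ agree on $K$-theory.
\item[(K2)] If $A=J+J'$ for closed ideals $J,J'$, and if $J$, $J'$ and $J\cap J'$ have zero $K$-theory, then so does $A$.
\end{itemize}

\section{Obstruction algebras of spaces over $X$}

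In this section we enlarge $B$ by an auxiliary space, which will later carry the cube coordinates. A \emph{space over $X$} is a metric space $\Omega$ with finite balls, together with a contractive map $\xi:\Omega\to X$. Spaces over $\Omega$ are defined in the same way, and they are spaces over $X$ by composition.

\begin{definition}\label{algebra}
Let $\Alg[\Omega]$ be the $*$-algebra of bounded uniformly continuous functions $T(t)$, $t\geq0$, with values in the operators on $\ell^2(\Omega)\otimes\ell^2(Z)\otimes H$, such that
\begin{itemize}
\item[(1)] $T(0)=0$;
\item[(2)] each entry $T(t)_{\omega\omega'}$ is a compact operator on $\ell^2(Z)\otimes H$;
\item[(3)] for some $r$ and some non-increasing function $\varepsilon(t)\to0$, the entry of $T(t)$ between $(\omega,z)$ and $(\omega',z')$ vanishes unless
\[
d(\omega,\omega')\le r,\quad \supp z\subseteq B(\xi(\omega),r),\quad \supp z'\subseteq B(\xi(\omega'),r),\quad \|z-z'\|_1\le\varepsilon(t).
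\]
\end{itemize}
We say that $T$ has \emph{control} $r$. Let $A(\Omega)$ be the completion of $\Alg[\Omega]$ in the supremum norm. The space $\Omega$ is \emph{acyclic} if $K_*(A(\Omega))=0$.
\end{definition}

A bounded uniformly continuous family of operators is a multiplier of $A(\Omega)$ if it is diagonal in $Z$ and has bounded propagation in $\Omega$. For $U\subseteq\Omega$, write $\Nb_r(U)=\bigcup_{\omega\in U}B(\omega,r)$ and regard $A(U)$ as a subalgebra of $A(\Omega)$. If $T$ has control $r$, then
\begin{equation}\label{cutoff}
T\chi_U,\ \chi_UT\in\Alg[\Nb_r(U)].
\end{equation}

\begin{proposition}\label{retract}
If $X$, viewed as a space over itself, is acyclic, then $e_*$ is an isomorphism.
\end{proposition}

\begin{proof}
Choose isometries $(U_x)_{x\in X}$ of $H$ with orthogonal ranges. Conjugation by the isometries
\[
\delta_z\otimes h\mapsto\delta_{\nu(z)}\otimes\delta_z\otimes h
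\qquad\text{and}\qquad
\delta_x\otimes\delta_z\otimes h\mapsto\delta_z\otimes U_xh
\]
gives homomorphisms $B\to A(X)\to B$. Indeed, the second sends an element of control $r$ into $C_L^*(P_{2r}(X))$. The composite is conjugation by the isometric multiplier $\delta_z\otimes h\mapsto\delta_z\otimes U_{\nu(z)}h$ of $B$, so by (K1) it is the identity on $K_*(B)$. Hence $K_*(B)=0$, and \eqref{obstruction} applies.
\end{proof}

Given a contractive map $\Omega\to Y$, we call $\Omega$ \emph{$Y$-bounded} if the images in $Y$ of its components have uniformly bounded diameter.

\begin{lemma}\label{swindle}
Every $X$-bounded space $\Omega$ over $X$ is acyclic.
\end{lemma}

\begin{proof}
Choose $R$ and a map $b:\Omega\to X$, constant on components, with $d(b(\omega),\xi(\omega))\le R$. For integers $i,j\ge0$ put $s_{ij}=\min\{1,2i/(j+1)\}$. Take isometries $U_{ijz}$ of $H$ with mutually orthogonal ranges, and define
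\begin{gather*}
V_{ij}(\delta_\omega\otimes\delta_z\otimes h)=\delta_\omega\otimes\delta_{(1-s_{ij})z+s_{ij}b(\omega)}\otimes U_{ijz}h,\\
V_i(t)=\cos\theta\;V_{ij}+\sin\theta\;V_{i,j+1}\qquad(t=j+2\theta/\pi,\ \ 0\le\theta\le\pi/2).
\end{gather*}
Each $V_i$ is a $\frac\pi2$-Lipschitz path of isometries, and $V_i(t)^*V_{i'}(t')=0$ for $i\ne i'$. Extend $T\in\Alg[\Omega]$ by zero to negative times, and for $\lambda\in[0,1]$ set
\[
\Psi_\lambda(T)(t)=\sum_{i\ge0}S_{i,\lambda}(t)\,T(t-i-\lambda)\,S_{i,\lambda}(t)^*,
\qquad
S_{i,\lambda}(t)=\begin{pmatrix}\sqrt{1-\lambda}\,V_i(t)\\ \sqrt\lambda\,V_{i+1}(t)\end{pmatrix}.
\]
The isometries $S_{i,\lambda}(t)$ with different $i$ have orthogonal ranges, for all values of the parameters. So the sum has norm at most $\|T\|$ and is uniformly continuous in $(t,\lambda)$. It is finite for each $t$ and zero for $t=0$, which gives (1) and (2) of Definition \ref{algebra}.

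To check (3), let $T$ have control $r$ and let $t\in[j,j+1]$. A nonzero entry of the $i$th summand joins $(\omega,(1-s)z+sb)$ to $(\omega',(1-s')z'+s'b)$, where $T(t-i-\lambda)$ joins $(\omega,z)$ to $(\omega',z')$, $b=b(\omega)=b(\omega')$, and $s,s'\in[s_{i,j+1},s_{i+1,j}]$. The first three conditions in (3) therefore hold with $\max\{r,R\}$. If $2i\ge j+2$, then $s=s'=1$ and the two measures coincide. Otherwise $t-i-\lambda\ge(t-3)/2$ and $|s-s'|\le3/(j+1)$, so for $t\ge3$ their distance is at most $\varepsilon((t-3)/2)+6/t$. This tends to zero.

Thus $\Psi_\lambda:A(\Omega)\to M_2(A(\Omega))$ is a homotopy from $\diag(\Phi_0,0)$ to $\diag(0,\Phi_1)$, where
\[
\Phi_k(T)(t)=\sum_{i\ge k}V_i(t)T(t-i)V_i(t)^* .
\]
Now $\Phi_0$ is the orthogonal sum of $\Phi_1$ and conjugation by $V_0$, and $V_0$ is an isometric multiplier because $s_{0j}=0$. On $K$-theory we get $\Phi_{1*}=\Phi_{0*}=\mathrm{id}+\Phi_{1*}$, so $\mathrm{id}=0$.
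\end{proof}

The second criterion is a form of the coarse Mayer--Vietoris principle \cite{HRY}.

\begin{definition}
A countable family $(W_i)$ of subsets of $\Omega$ is \emph{separated} if, for each $r$, only finitely many pairs $i\ne i'$ have $d(W_i,W_{i'})\le r$. A \emph{fragment} of the family is a space over $\Omega$ of the form
\[
\Big(\bigcup_{i\in I}E_i\Big)\sqcup\bigsqcup_{i\notin I}E_i ,
\]
where $I$ is finite and $E_i\subseteq\Nb_r(W_i)$ for all $i$, with a single $r$. Each piece carries the metric of $\Omega$.
\end{definition}

\begin{lemma}\label{cutting}
If $\Omega$ is covered by finitely many separated families, all of whose fragments are acyclic, then $\Omega$ is acyclic.
\end{lemma}

\begin{proof}
Call $U\subseteq\Omega$ \emph{small} if every subspace of every $\Nb_r(U)$ is acyclic.

The union of one of the given families $(W_i)$ is small. Indeed, a subspace $E$ of its $r$-neighborhood can be partitioned into sets $E_i\subseteq\Nb_r(W_i)$, which again form a separated family. Let $E^I$ be the fragment determined by these sets and a finite set $I$. The subalgebras $A(E^I)\subseteq A(E)$ increase with $I$, and by separation every element of $\Alg[E]$ lies in one of them. So $E$ is acyclic by continuity.

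It remains to show that the union of two small sets $U,U'$ is small. For $E\subseteq\Nb_r(U\cup U')$, put
\[
J=\overline{\textstyle\bigcup_sA(E\cap\Nb_s(U))},\qquad J'=\overline{\textstyle\bigcup_sA(E\cap\Nb_s(U'))}.
\]
By \eqref{cutoff}, these are ideals with sum $A(E)$. Their intersection is the closed span of $JJ'$, so it equals $\overline{\bigcup_sA(E\cap\Nb_s(U)\cap\Nb_s(U'))}$. All three ideals have zero $K$-theory by continuity, and (K2) shows that $E$ is acyclic.
\end{proof}

\section{Reduction to bounded subsets of a coarsely embeddable space}

The coarse embeddings enter only through the following result.

\begin{theorem}\label{reduction}
Let $\Omega$ be a space over $X$, and let $q:\Omega\to Y$ be a contractive map to a coarsely embeddable space of bounded geometry. If every $Y$-bounded space over $\Omega$ is acyclic, then $\Omega$ is acyclic.
\end{theorem}

We need two lemmas on finite cubes. Identify the set of faces of $[0,1]^k$ with $C=\{0,1,*\}^k$, so that the vertices form the subset $\{0,1\}^k$. A face is \emph{even} or \emph{odd} according to its number of stars. The Hamming distance $d_H(c,c')$ is the number of coordinates in which $c$ and $c'$ differ. The first lemma is the classical decomposition of a Euclidean metric into cuts \cite{DL}.

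\begin{lemma}\label{cuts}
Let $\varphi$ map a finite set $E$ into a real Hilbert space. For every integer $m\ge2^{\#E}$ there are $k$ and $f:E\to\{0,1\}^k$ such that
\[
\|\varphi(y)-\varphi(y')\|-1\le\tfrac1m\,d_H(f(y),f(y'))\le\|\varphi(y)-\varphi(y')\|\qquad(y,y'\in E).
\]
\end{lemma}

\begin{proof}
We may assume that the Hilbert space is finite-dimensional. For a suitably normalized rotation invariant measure $d\theta$ on its unit sphere,
\[
\|u-u'\|=\int|\langle u-u',\theta\rangle|\,d\theta=\iint\big|1_{\langle u,\theta\rangle>\tau}-1_{\langle u',\theta\rangle>\tau}\big|\,d\tau\,d\theta .
\]
Sorting the pairs $(\theta,\tau)$ by the set $S=\{y\in E:\langle\varphi(y),\theta\rangle>\tau\}$ gives
\[
\|\varphi(y)-\varphi(y')\|=\sum_{\emptyset\ne S\subsetneq E}w_S\,|1_S(y)-1_S(y')|,\qquad 0\le w_S<\infty .
\]
Let the coordinates of $f$ be the functions $1_S$, each repeated $\lfloor mw_S\rfloor$ times. The rounding error is at most $2^{\#E}/m\le1$.
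\end{proof}

For a vertex $v$, let $h_v$ be the operator on $\ell^2(C)$ of multiplication by $d_H(v,\cdot)$, and let $p_v$ be the projection onto $\mathbb C\delta_v$.

\begin{lemma}\label{cube}
There are self-adjoint operators $F_v$ on $\ell^2(C)$, indexed by the vertices, such that
\begin{itemize}
\item[(1)] $F_v$ exchanges even and odd faces and has propagation at most $1$ for $d_H$;
\item[(2)] $F_v^2=1-p_v$;
\item[(3)] $\|(F_v-F_w)h_w^{1/2}\|\le3\sqrt{d_H(v,w)}$ for all vertices $v,w$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\ell^2\{0,1,*\}$ let $\gamma=\diag(1,1,-1)$. For $a\in\{0,1\}$, let $\sigma_a$ annihilate $\delta_a$ and exchange $\delta_{1-a}$ with $\delta_*$. Then $\sigma_a$ is self-adjoint and anticommutes with $\gamma$, and $\sigma_a^2$ is the projection onto $\delta_a^\perp$. Define
\[
D_v=\sum_{i=1}^k\gamma^{\otimes(i-1)}\otimes\sigma_{v_i}\otimes1^{\otimes(k-i)} .
\]
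The summands anticommute, so $D_v^2=h_v$. Similarly, $D_v-D_w$ is a sum of $d_H(v,w)$ anticommuting self-adjoint operators of norm at most $2$, whence $\|D_v-D_w\|\le2\sqrt{d_H(v,w)}$.

Let $F_v=\operatorname{sign}(D_v)$. It equals $D_vh_v^{-1/2}$ on $\delta_v^\perp$ and vanishes on $\delta_v$, which gives (1) and (2). For (3), write
\[
(F_v-F_w)h_w^{1/2}=F_v\big(h_w^{1/2}-h_v^{1/2}\big)+(D_v-D_w).
\]
The first term has norm at most $\sqrt{d_H(v,w)}$, since $h_v$ and $h_w$ are diagonal and differ by at most $d_H(v,w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
\emph{Step 1. We may assume that each component of $\Omega$ has finite image in $Y$.}
Pick a point $y_k$ in the $k$th component of $Y$, and put $l(y)=k+d(y,y_k)$ on that component. The function $l$ is contractive and has finite sublevel sets. The sets
\[
W_i=\{\omega\in\Omega: i^2\le l(q(\omega))<(i+1)^2\}
\]
form two separated families covering $\Omega$, one for even $i$ and one for odd $i$. Each component of each of their fragments has finite image in $Y$. The fragments are spaces over $\Omega$, so they inherit the hypothesis of the theorem. By Lemma \ref{cutting}, it suffices to treat them.

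From now on $\Omega$ has components $\Omega_1,\Omega_2,\dots$ with each $q(\Omega_n)$ finite. Lemma \ref{cuts} provides integers $m_n\ge n$, cubes with face sets $C_n$, and maps $f_n$ from $q(\Omega_n)$ to the vertices in $C_n$ such that
\begin{equation}\label{embedding}
m_n\big(\rho_1(d(y,y'))-1\big)\le d_H(f_n(y),f_n(y'))\le m_n\,\rho_2(d(y,y')).
\end{equation}
Give $\widehat\Omega=\bigsqcup_n\Omega_n\times C_n$ the metric $d+d_H$ on each piece. It is a space over $\Omega$. For $R\ge0$ define the \emph{tube}
\[
\Theta_R=\bigsqcup_n\{(\omega,c)\in\Omega_n\times C_n: d_H(f_n(q(\omega)),c)\le Rm_n\},
\]
and write $\chi_R$ for its characteristic function. By \eqref{embedding}, $\Nb_r(\Theta_R)\subseteq\Theta_{R+\rho_2(r)+r}$. So, by \eqref{cutoff},
\[
J=\overline{\textstyle\bigcup_RA(\Theta_R)}
\]
is an ideal of $A(\widehat\Omega)$ which contains $A(\widehat\Omega)\chi_R$ for every $R$.

\medskip
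\emph{Step 2. $K_*(J)=0$.}
By continuity, it is enough to show that each $\Theta_R$ is acyclic. Choose $L$ with $\rho_1(L)\ge2R+2$. Since $Y$ has bounded geometry, we can color it with finitely many colors so that distinct points of the same color are more than $L$ apart. The sets
\[
W_{n,y}=\{(\omega,c)\in\Theta_R:\omega\in\Omega_n,\ q(\omega)=y\},\qquad y\in q(\Omega_n),
\]
cover $\Theta_R$. There are finitely many for each $n$, and those with different $n$ are infinitely far apart. If $y\ne y'$ have the same color, then \eqref{embedding} gives
\[
d(W_{n,y},W_{n,y'})\ge(2R+1)m_n-2Rm_n\ge n .
\]
Hence the sets of any one color form a separated family. In a fragment of this family, one piece has finite image in $Y$, and the others map into balls of a fixed radius. The fragments are thus $Y$-bounded spaces over $\Omega$, and are acyclic by hypothesis. Lemma \ref{cutting} applies.

\medskip
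\emph{Step 3. The even faces minus the odd faces.}
Every $T\in A(\Omega)$ is a direct sum $\bigoplus_nT_n$ over the components. For a sequence $p=(p_n)$ of diagonal projections on the spaces $\ell^2(C_n)$, the formula $T\otimes p=\bigoplus_nT_n\otimes p_n$ defines a homomorphism $A(\Omega)\to A(\widehat\Omega)$. Let $\iota_+$, $\iota_-$ and $\iota_o$ be the homomorphisms given by the projections $p_+$, $p_-$ and $p_o$ onto the even faces, the odd faces and the vertex $o=(0,\dots,0)$.

The operator $1\otimes F_o$ is a multiplier of $A(\widehat\Omega)$, and $F_o^2p_-=p_-$ and $F_op_-F_o=p_+-p_o$. By (K1),
\begin{equation}\label{euler}
\iota_{+*}-\iota_{-*}=\iota_{o*}.
\end{equation}
Moreover, $\iota_{o*}$ is injective. To see this, choose isometries $U_c$ of $H$ with orthogonal ranges, one for each $c\in\bigsqcup_nC_n$. As each $C_n$ is finite, conjugation by
\[
\delta_{(\omega,c)}\otimes\delta_z\otimes h\mapsto\delta_\omega\otimes\delta_z\otimes U_ch
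\]
maps $A(\widehat\Omega)$ into $A(\Omega)$. Its composite with $\iota_o$ is conjugation by an isometric multiplier, and so is the identity on $K$-theory.

\medskip
\emph{Step 4. Cancellation outside the tubes.}
Let $F$ act on $\delta_\omega\otimes\ell^2(C_n)$ as $F_{f_n(q(\omega))}$, and trivially on $\ell^2(Z)\otimes H$. This is a self-adjoint multiplier of $A(\widehat\Omega)$ with $F^2=1-\chi_0$ and $Fp_-=p_+F$. We claim that
\begin{equation}\label{commutator}
[F,T\otimes1]\in J\qquad\text{for all }T\in A(\Omega).
\end{equation}
We may assume that $T\in\Alg[\Omega]$ has control $r$. Fix $t$, $n$ and $R>0$, and split operators into blocks along the sets $\Omega_n\cap q^{-1}(y)$. With $v=f_n(y)$ and $w=f_n(y')$, the $(y,y')$ block of $[F,T(t)\otimes1](1-\chi_R)$ is
\[
T(t)_{yy'}\otimes(F_v-F_w)\,1_{\{h_w>Rm_n\}} .
\]
It vanishes unless $d(y,y')\le r$. In that case Lemma \ref{cube}(3) and \eqref{embedding} bound its norm by
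\[
\|T\|\,\frac{3\sqrt{m_n\rho_2(r)}}{\sqrt{Rm_n}}=3\|T\|\sqrt{\rho_2(r)/R}.
\]
Each row and column has at most $M=\sup_y\#B(y,r)$ nonzero blocks, so the Schur test gives
\[
\big\|[F,T\otimes1](1-\chi_R)\big\|\le3M\|T\|\sqrt{\rho_2(r)/R}.
\]
This tends to zero as $R\to\infty$, while $[F,T\otimes1]\chi_R\in J$. The claim follows.

By \eqref{commutator}, we have modulo $J$
\[
F\iota_-(T)F\equiv(T\otimes1)Fp_-F=\iota_+(T)(1-\chi_0)\equiv\iota_+(T).
\]
Also $F^2\iota_-(T)=\iota_-(T)$, because vertices are even. So, by (K1), $\iota_+$ and $\iota_-$ induce the same map into $K_*(A(\widehat\Omega)/J)$. By Step 2 the quotient map is injective on $K$-theory, and therefore $\iota_{+*}=\iota_{-*}$. Now \eqref{euler} says that the injective map $\iota_{o*}$ is zero. Hence $K_*(A(\Omega))=0$.
\end{proof}

\section{Proof of the main theorem}

We now apply Theorem \ref{reduction} to the fibres and then to the base.

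\begin{proof}[Proof of Theorem \ref{fibred}]
Let $\Omega$ be a space over $X$ that is $Y$-bounded with respect to $\pi\circ\xi$. There is $R$ such that $\xi$ maps each component of $\Omega$ into a set $\pi^{-1}(B(y,R))$. Choosing such a $y$ for each component, we lift $\xi$ to a contractive map
\[
\Omega\longrightarrow Y'=\bigsqcup_{y\in Y}\pi^{-1}(B(y,R)).
\]
The space $Y'$ has bounded geometry and is coarsely embeddable. A $Y'$-bounded space over $\Omega$ is $X$-bounded, hence acyclic by Lemma \ref{swindle}. By Theorem \ref{reduction}, $\Omega$ is acyclic.

Thus every $Y$-bounded space over $X$ is acyclic. Theorem \ref{reduction}, applied to $\pi:X\to Y$, shows that $X$ is acyclic, and Proposition \ref{retract} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X=\bigsqcup_nG_n$ and $Y=\bigsqcup_nQ_n$, and let $\pi:X\to Y$ be the quotient map. It is contractive and maps $B(x,r)$ onto $B(\pi(x),r)$, so $Y$ has bounded geometry. By assumption $Y$ is coarsely embeddable.

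For $y\in Q_n$, the coset $\pi^{-1}(y)$ is isometric to $N_n$ by a left translation. By the definition of the quotient metric, every point of $\pi^{-1}(B(y,R))$ lies within $R$ of this coset. Send it to a nearest point of the coset and then apply the embedding of $N_n$. The first map changes distances by at most $2R$. If $\rho_1,\rho_2$ control the embeddings of the $N_n$, then the composite maps are controlled by $\rho_1(\max\{t-2R,0\})$ and $\rho_2(t+2R)$, independently of $n$ and $y$. So Theorem \ref{fibred} applies.
\end{proof}

\begin{remark}
The other two theorems stated in the introduction of \cite{WZ} also follow, again with an isomorphism. For a single extension, apply the preceding proof to $G\to Q$. For a coarse disjoint union of finite groups, choose $\lambda_n\ge\operatorname{diam}G_n$ with $\lambda_n\to\infty$, and use the distance $\lambda_n+\lambda_{n'}$ both between $G_n$ and $G_{n'}$ and between $Q_n$ and $Q_{n'}$. Then $\pi$ is still contractive. For each $R$, all but finitely many balls $B(y,R)$ lie in a single $Q_n$, and the others have finite preimages. Hence the hypotheses of Theorem \ref{fibred} hold.
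\end{remark}

\end{document}
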